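\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}

\title{On hypercyclic truncated Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
It has been an open problem whether a truncated Toeplitz operator can be
hypercyclic. We show that it can, even with an analytic symbol, and we find all
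model spaces where this happens. The space $K_\Theta$ carries a hypercyclic
truncated Toeplitz operator with analytic symbol if and only if $\Theta$ is a
singular inner function whose measure vanishes on all Carleson sets. All these
operators fail the Hypercyclicity Criterion. For suitable $\Theta$, the powers
of one operator are strongly dense in the commutant of the compressed shift.
\end{abstract}

\maketitle

\section{Introduction}

A bounded operator $T$ on a separable Banach space is called {\it hypercyclic}
if the orbit $\{T^nx\}_{n\ge0}$ of some vector $x$ is dense, and
{\it supercyclic} if the scalar multiples of the vectors of some orbit form a
dense set. The general theory is presented in the books \cite{bm, gp}. Toeplitz
operators on the Hardy space $H^2$ are among its basic examples. By a theorem of
G.~Godefroy and J.H.~Shapiro \cite{gs}, for a nonconstant $\phi\in H^\infty$ the
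operator $T_{\bar\phi}$ is hypercyclic exactly when the image of the unit disk
under $\phi$ meets the unit circle.

Much less is known about the compressions of Toeplitz operators to the model
spaces $K_\Theta=H^2\ominus\Theta H^2$, where $\Theta$ is an inner function.
These {\it truncated Toeplitz operators} have been studied intensively since the
2007 paper of D.~Sarason \cite{sar07}, but the following problem has, to our
knowledge, remained open: {\it can a truncated Toeplitz operator be
hypercyclic?} The problem is the subject of a note by A.~Baranov and
A.~Lishanskii \cite{bl}, who ruled out the symbols $a\bar z+b+cz$, $|a|\ne|c|$,
in a class of model spaces. Another negative result concerns the function
$\Theta(z)=\exp\big(-\frac{1+z}{1-z}\big)$. For this $\Theta$ the truncated
Toeplitz operators with analytic symbols form, up to unitary equivalence, the
commutant of the Volterra operator, and in 2010 S.~Shkarin proved the following.

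\begin{theorem}[S. Shkarin, \cite{shk}]
\label{shkarin}
No bounded operator on $L^2(0,1)$ which commutes with the Volterra operator is
supercyclic.
\end{theorem}

There is a structural reason for the lack of positive results. Any truncated
Toeplitz operator $A$ is symmetric with respect to the nondegenerate symmetric
bilinear form $[f,g]=\int fg\,z\overline\Theta\,dm$ on $K_\Theta$, where $m$ is
normalized Lebesgue measure on the circle (see \cite{gpu, sar07}). Given
$(x,y)\ne(0,0)$, the nonzero functional $(u,v)\mapsto[u,y]-[v,x]$ therefore
vanishes at all the vectors $(A^nx,A^ny)$. Thus $A\oplus A$ is not even cyclic.
The usual sufficient conditions for hypercyclicity, including the Hypercyclicity
Criterion, imply that $A\oplus A$ is hypercyclic, and so none of them can apply.
Whether $T\oplus T$ is hypercyclic for every hypercyclic $T$ was a long-standing
question of D.~Herrero. It was answered by means of operators built specially
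for the purpose.

\begin{theorem}[M. De la Rosa, C. Read, \cite{dr}; F. Bayart, \'E. Matheron,
\cite{bm07}]
\label{herrero}
There is a hypercyclic operator $T$ such that $T\oplus T$ is not hypercyclic.
Such operators exist on a Hilbert space.
\end{theorem}

In this paper we show that hypercyclic truncated Toeplitz operators exist, and
we describe all model spaces in which the symbol can be taken analytic (see
Theorem \ref{main} below). In particular, the phenomenon of Theorem
\ref{herrero} occurs in a classical family of operators, namely among the
restrictions of the operators $T_{\bar\phi}$ to invariant subspaces of the
backward shift.

Our starting point is an idea of A.~Baranov, V.~Kapustin and A.~Lishanskii
\cite{bkl}. If $E$ is a Carleson set, then one analytic factor vanishing on $E$
makes all Cauchy kernels with poles in $E$ uniformly bounded. In \cite{bkl} this
yields a continuous family of eigenvectors of the backward shift, and hence a
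hypercyclic rank one perturbation of a unitary operator. In a model space the
same factor makes differentiation bounded, and this prevents hypercyclicity. The
main part of the paper shows that, for singular $\Theta$, there is no other
obstruction. When the measure of $\Theta$ charges no Carleson set, we construct
a large group of truncated Toeplitz operators of finite order, and a typical
limit of such operators is hypercyclic.
\bigskip

\section{Carleson sets and model spaces}

We write $\D$ for the open unit disk, $\T$ for its boundary and $m_2$ for area
measure. The open $t$-neighborhood in $\C$ of a set $X$ is denoted by $N_t(X)$.
For an inner function $\Theta$, let $P_\Theta$ be the orthogonal projection of
$L^2(\T)$ onto $K_\Theta$. The truncated Toeplitz operator with symbol
$g\in L^\infty(\T)$ is
$$
A_g^\Theta f=P_\Theta(gf),\qquad f\in K_\Theta .
$$
We put $S_\Theta=A_z^\Theta$ and $\cA_\Theta=\{A_g^\Theta:g\in H^\infty\}$.
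The singular measure of $\Theta$ is denoted by $\mu$. For a Borel set
$X\subset\T$ let
$$
\Theta_X(z)=\exp\Big(-\int_X\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Big).
$$
This function is analytic off the closure of $X$, where it satisfies
\begin{equation}
\label{mod}
\log|\Theta_X(z)|=-\int_X\frac{1-|z|^2}{|\zeta-z|^2}\,d\mu(\zeta).
\end{equation}

The following facts are standard (see \cite{nik, sar07}).
\smallskip

(M1) The map $g\mapsto A_g^\Theta$ is a contractive homomorphism on $H^\infty$
with kernel $\Theta H^\infty$, and $A_g^\Theta P_\Theta f=P_\Theta(gf)$ for
$g\in H^\infty$, $f\in H^2$. By Sarason's theorem, $\cA_\Theta$ is the commutant
of $S_\Theta$.
\smallskip

(M2) If an inner function $\theta$ divides $\Theta$ and $g\in H^\infty$, then
$P_\theta A_g^\Theta=A_g^\theta P_\theta$ on $K_\Theta$. Equivalently,
$(A_g^\theta)^*$ is the restriction of $(A_g^\Theta)^*$ to $K_\theta$. In
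particular, $\|A_g^\theta\|\le\|A_g^\Theta\|$, and hypercyclicity of
$A_g^\Theta$ passes to $A_g^\theta$.
\smallskip

(M3) The formula $Jf=\bar z\bar f\,\Theta$ defines an antilinear isometric
involution of $K_\Theta$, and $JA_g^\Theta J=(A_g^\Theta)^*$. Hence $A_g^\Theta$
is hypercyclic if and only if its adjoint is.
\smallskip

(M4) If $\Theta=\Theta_E$ for a compact set $E\ne\T$, then
$\sigma(S_\Theta)\subset E$. Each $f\in K_\Theta$ then extends analytically to
$\C\setminus E$, and $f(z)=z^{-1}\Theta(z)\overline{(Jf)(1/\bar z)}$ for $|z|>1$.
\smallskip

A closed set $E\subset\T$ is a {\it Carleson set} \cite{carl} if the function
$\log\dist(\cdot,E)$ is integrable on $\T$. An equivalent condition is
\begin{equation}
\label{carl}
\int_0^1 m\big(\T\cap N_t(E)\big)\,\frac{dt}{t}<\infty .
\end{equation}
We can now state our main result.

\begin{theorem}
\label{main}
For a nonconstant inner function $\Theta$ the following are
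equivalent\textup:
\smallskip

{\rm (i)} $A_\phi^\Theta$ is hypercyclic for some $\phi\in H^\infty$\textup;
\smallskip

{\rm (ii)} $\Theta$ has no zeros in $\D$, and $\mu(E)=0$ for every Carleson
set $E$.
\end{theorem}

Singular measures as in (ii) are easy to exhibit. Take a symmetric Cantor set
whose $j$-th generation consists of $2^j$ equal arcs of total measure $1/(j+2)$,
and let $\mu$ give mass $2^{-j}$ to each of these arcs. A closed set $E$ meets
at least $2^j\mu(E)$ of them. Hence $m(\T\cap N_t(E))\ge\mu(E)/(j+2)$ for
$t\ge2\pi2^{-j}$, and \eqref{carl} fails unless $\mu(E)=0$.

Condition (ii) is familiar from other problems. By the theorem of B.~Korenblum
\cite{kor} and J.W.~Roberts \cite{rob}, it describes the inner functions which
are cyclic in the Bergman space. The same condition on $\mu$ enters
V.~Kapustin's criterion for the reflexivity of $S_\Theta$ \cite{kap}. We do not
use these theorems, but in Section \ref{steps} we adapt Roberts' method of
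decomposing a measure.
\medskip

\subsection{Construction of a derivation.}
In this subsection $\Theta=\Theta_E$ is nonconstant and $E$ is a Carleson set.
We omit $\Theta$ from the notation for operators and put $d(z)=\dist(z,E)$. Let
$\Phi$ be the outer function with $|\Phi|=d^3$ on $\T$. For each $\zeta\in E$
the function $\Phi/(z-\zeta)^3$ is outer and has modulus at most $1$ on $\T$.
Therefore
\begin{equation}
\label{phi}
|\Phi(z)|\le d(z)^3,\qquad z\in\D .
\end{equation}
This is the form in which we use the uniform bound for Cauchy kernels from
\cite{bkl}.

\begin{lemma}
\label{deriv}
The formula $Df=P_\Theta(\Phi f')$ defines a bounded operator on $K_\Theta$,
and $DS-SD=A_\Phi$.
\end{lemma}

\begin{proof}
Let $f\in K_\Theta$, $\|f\|=1$. The formula for the norm of the reproducing
kernel and \eqref{mod} give
\begin{equation}
\label{point}
|f(z)|^2\le\frac{1-|\Theta(z)|^2}{1-|z|^2}\le\frac{2\|\mu\|}{d(z)^2},
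\qquad z\in\D .
\end{equation}
Fix $z\in\D$, write $d=d(z)\le2$, and let $|\xi-z|\le d^2/8$. Then
$d(\xi)\ge3d/4$. If $|\xi|>1$, then also $d(1/\bar\xi)\ge d/2$ and
$|\xi|^2-1\le d^2$, so that $|\Theta(\xi)|\le e^{2\|\mu\|}$. By (M4) and by
\eqref{point}, applied to $f$ and to $Jf$, we get $|f(\xi)|\le C_\mu/d$ for all
these $\xi$. The Cauchy estimate yields $|f'(z)|\le8C_\mu d^{-3}$. In view of
\eqref{phi}, the map $f\mapsto\Phi f'$ is bounded from $K_\Theta$ to $H^\infty$.

By \eqref{phi} again, the function
$$
\frac{\Phi\Theta'}{\Theta}=-\int_E\frac{2\zeta\,\Phi}{(\zeta-z)^2}\,d\mu(\zeta)
$$
is bounded in $\D$, and so $P_\Theta(\Phi\Theta')=0$. Since $Sf=zf-c\Theta$ for
a constant $c$, we obtain
$DSf=P_\Theta(\Phi f+z\Phi f')=A_\Phi f+SDf$.
\end{proof}

With the operator $D$ at hand we can follow the commutator method by which
Shkarin proved Theorem \ref{shkarin}.

\begin{lemma}
\label{nosuper}
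No operator in $\cA_\Theta$ is supercyclic.
\end{lemma}

\begin{proof}
Suppose that $x$ is a supercyclic vector for $T\in\cA_\Theta$, and put
$R=DT-TD$. Since $T$ commutes with $S$ and with $DS-SD$, the operator $R$
commutes with $S$. Thus $R\in\cA_\Theta$, and so $DT^n-T^nD=nRT^{n-1}$.

Let $w$ be the outer function with $|w|=(1+|x|+|Dx|)^{-1}$ on $\T$. The
functions $a=wx$ and $b=wDx$ are in $H^\infty$, and the operator $Y=A_aD-A_b$
satisfies $Yx=0$. Hence
\begin{equation}
\label{comm}
YT^nx=nA_aRT^{n-1}x,\qquad n\ge1 .
\end{equation}
Applying $T$ we get $\|A_aRT^nx\|\le n^{-1}\|TY\|\,\|T^nx\|$. The space
$K_\Theta$ is infinite-dimensional, so each of its vectors is a limit of vectors
$c_kT^{n_k}x$ with $n_k\to\infty$. It follows that $A_aR=0$. Now \eqref{comm}
shows that $Y$ vanishes on the orbit of $x$, that is, $Y=0$. Consequently
$0=YS-SY=A_{a\Phi}$, and $\Theta$ divides $wx\Phi$. Since $w\Phi$ is outer,
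$x\in\Theta H^2\cap K_\Theta=\{0\}$, which is absurd.
\end{proof}

\subsection{Proof of the implication {\rm (i)$\Rightarrow$(ii)}.}
Let $\Theta$ be arbitrary and let $A_\phi^\Theta$ be hypercyclic,
$\phi\in H^\infty$. By (M2), so is $A_\phi^\theta$ for each nonconstant inner
divisor $\theta$ of $\Theta$. A Blaschke factor cannot be such a divisor,
because its model space is one-dimensional. If $E$ were a Carleson set with
$\mu(E)>0$, then the divisor $\theta=\Theta_E$ would contradict Lemma
\ref{nosuper}. \qed
\bigskip

\section{Approximation by real step functions}
\label{steps}

In this section $\mu$ is a nonzero singular measure which vanishes on Carleson
sets, and $\Theta=\Theta_\T$. In particular, $\mu$ has no atoms.

Call a point $\xi\in\T$ {\it regular} if
$\sup_{t>0}t^{-1}\mu(\{\zeta:|\zeta-\xi|<t\})<\infty$. By the Lebesgue
differentiation theorem, $m$-almost every point is regular. We say that
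$\psi\in H^\infty$ is a {\it real step function} if there are a partition of
$\T$ into finitely many arcs $I_j$ with regular endpoints and real numbers $t_j$
(the {\it values} of $\psi$) such that
$$
\psi-t_j\in\Theta_{I_j}H^\infty\qquad\text{for all } j .
$$
By passing to common refinements we see that the real step functions form a
vector space over $\mathbb R$. We denote it by $\cR$.

Let $E\subset\T$ be compact. We say that $h\in H^\infty$ is {\it real near} $E$
if it extends analytically to a neighborhood of $E$ and is real on the part of
$\T$ lying in this neighborhood. The aim of the section is to prove the
following theorem.

\begin{theorem}
\label{approx}
Let $h\in H^\infty$ be real near a compact set $E\subset\T$, and let
$0<\vep<1/2$. Then there are a compact set $F\subset E$ and $\psi\in\cR$ such
that
$$
\mu(E\setminus F)\le4\vep\|\mu\|,\qquad
\big\|A_h^{\Theta_F}-A_\psi^{\Theta_F}\big\|\le\vep .
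$$
\end{theorem}

We first show that the values of a step function can be prescribed freely, and
that step functions can be recognized locally. A function $f\in H^\infty$ will
be called {\it flat on} a compact set $F\subset\T$ if every point of $F$ has an
open neighborhood $O$ such that $(f-t)/\Theta_F$ is bounded in $O\cap\D$ for
some real number $t$.

\begin{lemma}
\label{idem}
{\rm (a)} For every arc $I$ with regular endpoints there is $e_I\in H^\infty$
such that $e_I-1\in\Theta_IH^\infty$ and
$e_I\in\Theta_{\T\setminus I}H^\infty$.
\smallskip

{\rm (b)} If $f$ is flat on $F$, then $f-\psi\in\Theta_FH^\infty$ for some
$\psi\in\cR$.
\end{lemma}

\begin{proof}
(a) Let $z\in\D\setminus\{0\}$, $z/|z|\notin I$ and $y=1-|z|$. For each
$\zeta\in I$ one of the endpoints $\xi$ of $I$ satisfies
$|\zeta-\xi|\le\big|\zeta-z/|z|\big|\le2|\zeta-z|$, and so
$|\zeta-\xi|+y\le3|\zeta-z|$. By \eqref{mod},
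$$
-\log|\Theta_I(z)|\le18\sum_{\xi\in\partial I}
\int_\T\frac{y\,d\mu(\zeta)}{(|\zeta-\xi|+y)^2}.
$$
The right-hand side is bounded in $y$, because the endpoints are regular. The
same argument applies to $\T\setminus I$. Thus
$\inf_\D(|\Theta_I|+|\Theta_{\T\setminus I}|)>0$. By Carleson's corona theorem
(see \cite{nik}), $u\Theta_I+v\Theta_{\T\setminus I}=1$ for some
$u,v\in H^\infty$. Put $e_I=v\Theta_{\T\setminus I}$.

(b) Divide $\T$ into arcs $I_j$ with regular endpoints, so short that the
closure of each arc meeting $F$ lies in one of the neighborhoods $O$. Let $t_j$
be the corresponding number $t$, and let $t_j=0$ for the other arcs. If $I_j$
meets $F$, then $(f-t_j)/\Theta_{F\cap I_j}$ is bounded in $O\cap\D$ by
assumption, and in $\D\setminus O$ by \eqref{mod}. The function
$\psi=\sum_jt_je_{I_j}$ is a real step function with values $t_j$. Hence
$f-\psi$ is divisible by each of the pairwise coprime inner functions
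$\Theta_{F\cap I_j}$, and so by their product $\Theta_F$.
\end{proof}

\subsection{Decomposition of the measure.}
Fix $h$, $E$ and $\vep$ as in Theorem \ref{approx}, and put
$$
n_{k+1}=n_k^{14},\qquad L_k=\log n_k,\qquad r_k=n_k^{-1/2},\qquad k\ge1 .
$$
Here $n_1$ is a sufficiently large integer, depending only on $h$, $E$, $\vep$
and $\|\mu\|$. In particular, we assume that $1/L_1\le\vep/2$. Until the end of
the section, $C$ stands for various absolute constants.

For an integer $N\ge2$, $0<\rho<1$ and $\omega\in\T$ let
$$
G(N,\rho,\omega)=\{\zeta\in\T:\ |\arg(\bar\omega\zeta^N)|<\pi\rho\}.
$$
This set consists of $N$ equally spaced open arcs of length $2\pi\rho/N$. By
Fubini's theorem, for every Borel set $X$,
\begin{equation}
\label{aver}
\int_\T\mu\big(X\cap G(N,\rho,\omega)\big)\,dm(\omega)=\rho\,\mu(X).
\end{equation}
The next lemma is a variant of the decomposition of Roberts \cite{rob}. In our
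version the pieces are separated from each other and avoid periodic systems of
gaps.

\begin{lemma}
\label{decomp}
There are compact sets $E=E_1\supset E_2\supset\dots$, compact sets
$F_k\subset E_k$ and points $\alpha_k,\omega_k\in\T$ such that
$\mu\big(E\setminus\bigcup_kF_k\big)\le3\vep\|\mu\|$ and the following holds for
each $k$, with $n=n_k$ and $L=L_k$\textup:
\smallskip

{\rm (a)} $\dist(F_k,E_{k+1})\ge1/(Ln^3)$\textup;
\smallskip

{\rm (b)} $F_k\cup E_{k+1}$ does not meet $G(n,1/L,\alpha_k)$\textup;
\smallskip

{\rm (c)} $F_k$ does not meet $G(n^2,\vep,\omega_k)$, and $E_{k+1}$ does not
meet $G(n^2,1/L,\omega_k)$\textup;
\smallskip

{\rm (d)} $|\Theta_{F_k}(z)|\ge n^{-1/10}$ whenever $z\in\D$ and
$\dist(z,F_k)\ge\vep/n^2$.
\end{lemma}

\begin{proof}
Suppose that $E_k$ has been constructed. Put $\tau=\kappa L/n^2$, where the
number $\kappa>0$ depends only on $\vep$ and is chosen below. By \eqref{aver}
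there are $\alpha_k,\beta_k\in\T$ such that each of the sets
$G(n,1/L,\alpha_k)$ and $G(n^3,1/L,\beta_k)$ has $\mu$-measure at most
$\|\mu\|/L$. The complement of the second set consists of $n^3$ closed arcs.
Their intersections with $E_k\setminus G(n,1/L,\alpha_k)$ will be called
{\it cells}. Distinct cells are at distance at least $1/(Ln^3)$ from each other.

Arrange the cells in $n^2$ {\it blocks} of $n$ consecutive cells. The blocks lie
in nonoverlapping arcs of length $2\pi/n^2$. In each block select a family of
cells of total $\mu$-measure at most $\tau$ which is maximal with respect to
inclusion. Let $F_k'$ be the union of all selected cells and let $E_{k+1}'$ be
the union of the remaining cells. Using \eqref{aver} again, choose $\omega_k$ so
that
$$
\mu\big(F_k'\cap G(n^2,\vep,\omega_k)\big)+\mu\big(G(n^2,1/L,\omega_k)\big)
\le\vep\mu(F_k')+\|\mu\|/L,
$$
and put
$$
F_k=F_k'\setminus G(n^2,\vep,\omega_k),\qquad
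E_{k+1}=E_{k+1}'\setminus G(n^2,1/L,\omega_k).
$$
Then (a), (b) and (c) hold.

A disk $\Delta(z,t)$ with center $z$ and radius $t\ge\vep/n^2$ meets at most
$Cn^2t/\vep$ blocks, and so $\mu(F_k\cap\Delta(z,t))\le C\kappa Lt/\vep$. Let
$z\in\D$ and $s=\dist(z,F_k)\ge\vep/n^2$. Since $1-|z|^2\le2s$, formula
\eqref{mod} gives
$$
-\log|\Theta_{F_k}(z)|\le
4s\int_s^\infty\mu\big(F_k\cap\Delta(z,t)\big)\frac{dt}{t^3}
\le\frac{C_0\kappa L}{\vep}
$$
with an absolute constant $C_0$. We take $\kappa=\vep/(10C_0)$ and obtain (d).

Next we show that $E_\infty=\bigcap_kE_k$ is empty or a Carleson set. At step
$k$ there are at most $2\mu(F_k')/\tau$ blocks in which the selected cells have
total measure greater than $\tau/2$. In any other block each unselected cell has
measure greater than $\tau/2$, by maximality, and there are at most
$2\|\mu\|/\tau$ such cells altogether. These blocks and cells cover $E_{k+1}$.
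Hence, for $t\le n_k^{-3}$,
$$
m\big(\T\cap N_t(E_\infty)\big)\le
\frac{C}{\kappa L_k}\Big(\mu(F_k')+\frac{\|\mu\|}{n_k}\Big).
$$
The integral of $dt/t$ over $[n_{k+1}^{-3},n_k^{-3}]$ equals $39L_k$, and the
sets $F_k'$ are pairwise disjoint. Thus $E_\infty$ satisfies \eqref{carl}, and
so $\mu(E_\infty)=0$. It remains to add up the masses removed with the gaps:
$$
\mu\Big(E\setminus\bigcup_kF_k\Big)\le
\sum_k\Big(\frac{3\|\mu\|}{L_k}+\vep\mu(F_k')\Big)
\le\frac{4\|\mu\|}{L_1}+\vep\|\mu\|\le3\vep\|\mu\| . \qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{approx}.}
Put $B_1=1$ and $B_{k+1}=B_k\Theta_{F_k}$. For $k\ge2$, Lemma \ref{decomp}(a)
shows that the distance from $E_k$ to $F_1\cup\dots\cup F_{k-1}$ is at least
$1/(L_{k-1}n_{k-1}^3)$, while $r_k=n_{k-1}^{-7}$. So $N_{4r_k}(E_k)$ is at a
positive distance from $F_1\cup\dots\cup F_{k-1}$, and by \eqref{mod} we have
$\big|\log|B_k|\big|\le C\|\mu\|L_{k-1}^2/n_{k-1}$ on it. As $n_1$ is large,
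\begin{equation}
\label{bk}
B_k\ \text{is analytic and}\ \ 1/2\le|B_k|\le2\ \ \text{in}\ N_{4r_k}(E_k),
\qquad k\ge1 .
\end{equation}
The open set
$$
\Omega_k=\{\zeta e^s:\ \zeta\in E_k,\ s\in\C,\ |s|<2r_k\}
$$
is symmetric with respect to $\T$, and
$N_{r_k}(E_k)\subset\Omega_k\subset N_{3r_k}(E_k)$. For a function $f$ on
$\Omega_k$ put $f^*(z)=\overline{f(1/\bar z)}$. We shall construct functions
$f_k\in H^\infty$, $f_1=h$, with the following properties:
\smallskip

(A$_k$) $f_k$ is flat on $F_1\cup\dots\cup F_{k-1}$;
\smallskip

(B$_k$) $f_k$ extends analytically to $\Omega_k$, where $|f_k'|\le n_k$ and
$|f_k-f_k^*|\le n_k^{-1/42}$;
\smallskip

(C$_k$) $\|f_{k+1}-f_k\|_\infty\le n_k^{-1/50}$.
\smallskip

Condition (A$_1$) is void. Condition (B$_1$) holds for large $n_1$, because
$h=h^*$ near $E$. Assume that $f=f_k$ satisfies (A$_k$) and (B$_k$), and write
$n$, $L$, $r$ for $n_k$, $L_k$, $r_k$. We first make $f$ real on
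$F_k\cup E_{k+1}$, then make it locally constant near this set, and finally
restore analyticity.
\medskip

{\it Step 1. Removing the imaginary part.}
Fix once and for all a real function $\gamma\in C_c^\infty(-\pi,\pi)$ with
integral $2\pi$, and put $\gamma_L(e^{it})=L\gamma(Lt)$ for $|t|\le\pi$. The
Fourier coefficients of $\gamma_L$ satisfy $\hat\gamma_L(0)=1$ and
$|\hat\gamma_L(j)|\le C(1+|j|/L)^{-3}$. Hence the function
$$
V(z)=-2\sum_{j\ge1}\hat\gamma_L(j)\,(\bar\alpha_kz^n)^j
$$
is analytic in $\D$, of class $C^1$ in $\overline\D$, and
\begin{equation}
\label{v}
|V(z)|\le CL|z|^n,\qquad|V'(z)|\le CL^2n,\qquad z\in\overline\D .
\end{equation}
On $\T$ we have $\rea V(\zeta)=1-\gamma_L(\bar\alpha_k\zeta^n)$. By Lemma
\ref{decomp}(b), $\rea V=1$ on $F_k\cup E_{k+1}$.

The function $a=(f-f^*)/(2i)$ is analytic in $\Omega_k$, satisfies
$|a|\le n^{-1/42}$, and equals $\ima f$ on $\T\cap\Omega_k$. Therefore the
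function
$$
q=f-iaV,
$$
defined in $\Omega_k\cap\overline\D$, is real on $F_k\cup E_{k+1}$. The Cauchy
estimate gives $|a'|\le2/r$ in $N_{r/2}(E_k)$. By (B$_k$) and \eqref{v},
\begin{equation}
\label{q}
|q'|\le CL^2n\qquad\text{in}\ N_{r/2}(E_k)\cap\overline\D .
\end{equation}

{\it Step 2. Passing to a locally constant function.}
Let
$$
Z=\{z\in\C:\ \dist(z,F_k)\le\vep/n^2\}\cup E_{k+1},\qquad
\delta=\frac{1}{2Ln^2}.
$$
Choose smooth functions $\chi,\eta:\C\to[0,1]$ such that
\begin{align*}
&\chi=1\ \text{on}\ N_{r/3}(E_k),&&\supp\chi\subset N_{2r/3}(E_k),
&&|\nabla\chi|\le C/r,\\
&\eta=1\ \text{on}\ N_\delta(Z),&&\supp\eta\subset N_{2\delta}(Z),
&&|\nabla\eta|\le C/\delta .
\end{align*}
Since $\vep+1/L<1$, the support of $\eta$ lies in $N_{1/n^2}(E_k)$. In
particular, $\chi=1$ in a neighborhood of it.

The rays from the origin through the roots of the equation
$\xi^{n^2}=\omega_k$ divide the plane into $n^2$ open sectors. By Lemma
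\ref{decomp}(c), the distance to these rays is at least $2\vep/n^2$ from $F_k$,
and at least $4\delta$ from $E_{k+1}$. On the other hand, $\supp\eta$ is covered
by disks of radius $3\vep/(2n^2)$ with centers in $F_k$ and disks of radius
$2\delta$ with centers in $E_{k+1}$. Thus $\supp\eta$ does not meet the rays,
and each sector $\Sigma$ meeting $\supp\eta$ contains a point
$\zeta_\Sigma\in F_k\cup E_{k+1}$. Let $c$ be the function which is equal on
such a sector to the real number $q(\zeta_\Sigma)$. The set
$\Sigma\cap\supp\eta$ lies within distance $8/n^2$ of $\zeta_\Sigma$, and so
\eqref{q} implies that
\begin{equation}
\label{c}
|c-q|\le CL^2/n\qquad\text{on}\ \D\cap\supp\eta .
\end{equation}

Define a smooth function in $\D$ by
$$
U=-i\chi aV+\eta\,(c-q),
$$
where each term is zero outside the support of its cutoff function. Then
\begin{equation}
\label{u}
f+U=c\ \ \text{in}\ \D\cap N_\delta(Z),\qquad
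\sup_\D|U|\le CLn^{-1/42}+CL^2/n .
\end{equation}
Moreover, $\dbar U=-iaV\,\dbar\chi+(c-q)\,\dbar\eta$. On $\D\cap\supp\eta$ we
have $|z|^{n^2}\ge1/4$. Hence \eqref{v} and \eqref{c} give
\begin{equation}
\label{du}
|\dbar U(z)|\le CLn^{1/2}|z|^n+CL^3n\,|z|^{n^2},\qquad z\in\D .
\end{equation}

{\it Step 3. Restoring analyticity.}
The function $\dbar U$ vanishes outside $N_r(E_k)\setminus N_\delta(Z)$. By
\eqref{bk} and Lemma \ref{decomp}(d), we have $|B_{k+1}|\ge\frac12n^{-1/10}$
wherever $\dbar U\ne0$. Put
$$
w(z)=\frac1\pi\int_\D\frac{\dbar U(\xi)}{B_{k+1}(\xi)}\,
\frac{dm_2(\xi)}{z-\xi},\qquad z\in\C .
$$
This function is continuous in $\C$ and analytic in $N_\delta(Z)$, and
$\dbar w=\dbar U/B_{k+1}$ in $\D$.

For $N\ge2$ the measure $|\xi|^Ndm_2(\xi)$ on $\D$ gives to any disk of radius
$t$ a mass of at most $C\min(t^2,t/N,1/N)$. Integrating this bound against
$dt/t^2$ we get
$$
\int_\D\frac{|\xi|^N}{|z-\xi|}\,dm_2(\xi)\le C\,\frac{\log N}{N},
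\qquad z\in\C .
$$
Together with \eqref{du} this shows that, for large $n_1$,
\begin{equation}
\label{w}
\sup_\C|w|\le Cn^{1/10}\big(L^2n^{-1/2}+L^4n^{-1}\big)\le\tfrac14\,n^{-1/3}.
\end{equation}
Now define
$$
f_{k+1}=f+U-B_{k+1}w\qquad\text{in}\ \D .
$$
This function is bounded and $\dbar f_{k+1}=0$, so $f_{k+1}\in H^\infty$.
Property (C$_k$) follows from \eqref{u} and \eqref{w} when $n_1$ is large. Also,
\begin{equation}
\label{loc}
f_{k+1}=c-B_{k+1}w\qquad\text{in}\ \D\cap N_\delta(Z).
\end{equation}

Let us verify (A$_{k+1}$). Near a point of $F_k$ the function $c$ is a real
constant, and $(f_{k+1}-c)/B_{k+1}=-w$ is bounded. Near a point of $F_j$, $j<k$,
we have $U=0$, and $|\Theta_{F_k}|$ is bounded away from zero. If $t$ is the
number given by (A$_k$), then
$$
\frac{f_{k+1}-t}{B_{k+1}}=\frac{1}{\Theta_{F_k}}\cdot\frac{f-t}{B_k}-w
$$
is bounded near this point.

To verify (B$_{k+1}$), note that $4r_{k+1}=4n^{-7}<\delta$. By \eqref{bk},
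formula \eqref{loc} continues $f_{k+1}$ analytically to
$N_{4r_{k+1}}(E_{k+1})$, and by \eqref{w} we have
$|f_{k+1}-c|\le\frac12n^{-1/3}$ there. The function $c$ is real and constant on
sectors, so $c^*=c$. Hence in $\Omega_{k+1}$ we have
$$
|f_{k+1}-f_{k+1}^*|\le n^{-1/3}=n_{k+1}^{-1/42}
$$
and, by the Cauchy estimate, $|f_{k+1}'|\le1/r_{k+1}\le n_{k+1}$. The induction
is complete.
\medskip

By Lemma \ref{decomp}, for large $K$ the compact set $F=F_1\cup\dots\cup F_K$
satisfies $\mu(E\setminus F)\le4\vep\|\mu\|$. The function $f_{K+1}$ is flat on
$F$, and $\|f_{K+1}-h\|_\infty\le\sum_kn_k^{-1/50}\le\vep$ when $n_1$ is large.
By Lemma \ref{idem}(b) there is $\psi\in\cR$ with
$A_\psi^{\Theta_F}=A_{f_{K+1}}^{\Theta_F}$. This function has the required
property. \qed
\bigskip

\section{Construction of a hypercyclic truncated Toeplitz operator}

The implication (ii)$\Rightarrow$(i) of Theorem \ref{main} is contained in the
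following more precise statement. Strong density always refers to the strong
operator topology.

\begin{theorem}
\label{dense}
Let $\mu$ be a nonzero singular measure vanishing on Carleson sets, let
$\Theta=\Theta_\T$, and let $\vep>0$. There are $\phi\in H^\infty$ with
$\|\phi-1\|_\infty<\vep$ and compact sets $X_l\subset\T$ with
$\mu(\T\setminus X_l)\to0$ such that\textup:
\smallskip

{\rm (a)} for each of the functions $\theta=\Theta_{X_l}$, the set
$\{(A_\phi^\theta)^n:\,n\ge1\}$ is strongly dense in $\cA_\theta$\textup;
\smallskip

{\rm (b)} the operator $A_\phi^\Theta$ and its adjoint are hypercyclic.
\end{theorem}

In order to apply Theorem \ref{approx} we need a large supply of functions which
are real near a given set.

\begin{lemma}
\label{expo}
Let $E\subset\T$ be a compact set with $m(E)=0$. There is a countable family
$\mathcal H\subset H^\infty$ of functions real near $E$ with the following
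property. For every compact set $X\subset E$ and $\theta=\Theta_X$, the
operators $\exp(iA_h^\theta)$, $h\in\mathcal H$, are strongly dense in
$\cA_\theta$.
\end{lemma}

\begin{proof}
Choose $\chi_j\in C^\infty(\T)$ such that $0\le\chi_j\le1$, $\chi_j=0$ near $E$,
and $\chi_j\to1$ on $\T\setminus E$. For a polynomial $p$ with coefficients in
$\mathbb Q+i\mathbb Q$, let $h_{p,j}$ be the function analytic in $\D$ and
smooth in $\overline\D$ for which
$$
\ima h_{p,j}=\chi_j\ima p\ \ \text{on}\ \T,\qquad\rea h_{p,j}(0)=\rea p(0).
$$
By the reflection principle it is real near $E$. Let $\mathcal H$ consist of all
the $h_{p,j}$, and let $\mathcal M$ be the strong closure of the set
$\{\exp(iA_h^\theta):h\in\mathcal H\}$.

If a bounded sequence of symbols converges in measure on $\T$, then the
corresponding truncated Toeplitz operators converge strongly. We have
$h_{p,j}\to p$ in $H^2$ and $|e^{ih_{p,j}}|\le e^{\|p\|_\infty}$. Hence
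$\exp(ip(S_\theta))\in\mathcal M$. By continuity this is true for every
polynomial $p$.

By (M4), $\sigma(S_\theta)$ lies in a closed arc $\Gamma\ne\T$. Let $u$ be a
polynomial without zeros on $\T$. Then $u=e^{ig}$ with $g$ analytic in a simply
connected neighborhood of $\Gamma$. By Runge's theorem there are polynomials
$p_j$ which converge to $g$ locally uniformly in this neighborhood. The Riesz
functional calculus gives $\exp(ip_j(S_\theta))\to u(S_\theta)$ in norm, and so
$u(S_\theta)\in\mathcal M$. Every polynomial is a uniform limit on $\overline\D$
of polynomials without zeros on $\T$, and every function in $H^\infty$ is the
bounded limit in measure of its Fej\'er means. Thus
$\mathcal M\supset\cA_\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{dense}.}
We begin with the choice of the sets. Fix $l\ge1$. Since $\mu$ is singular,
there is a compact set $E$ with $m(E)=0$ and $\mu(\T\setminus E)<1/l$. Arrange
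the family $\mathcal H$ of Lemma \ref{expo} in a sequence $(h_j)$ in which each
function occurs infinitely often. Choose $\vep_j\in(0,1/2)$ with
$4\|\mu\|\sum_j\vep_j<1/l$. Theorem \ref{approx}, applied to $h_j$ and $\vep_j$,
gives a compact subset of $E$ and a function $\psi_{l,j}\in\cR$. Let $X_l$ be
the intersection of these subsets and let $\theta=\Theta_{X_l}$. Then
$\mu(\T\setminus X_l)<2/l$, and by (M2)
$$
\big\|A^\theta_{h_j}-A^\theta_{\psi_{l,j}}\big\|\le\vep_j\to0 .
$$
So each operator $\exp(iA_h^\theta)$, $h\in\mathcal H$, is a norm limit of
operators $\exp(iA^\theta_{\psi_{l,j}})$. Therefore
\begin{equation}
\label{sot}
\{\exp(iA^\theta_{\psi_{l,j}}):\,j\ge1\}\ \ \text{is strongly dense in}\
\cA_\theta .
\end{equation}

Next we choose the symbol. We use a category argument of the kind by which one
usually finds generators of monothetic groups. Let $\mathcal X$ be the closure
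of $\cR$ in $H^\infty$, which is a real Banach space. For $\sigma\in\cR$ and an
integer $s\ge1$ consider the set
$$
\mathcal U_{\sigma,s}=\bigcup_{n\ge1}\Big\{\psi\in\mathcal X:\
\big\|\exp(inA_\psi^\Theta)-\exp(iA_\sigma^\Theta)\big\|<1/s\Big\}.
$$
It is open, and we claim that it is dense in $\mathcal X$.

By adding small real multiples of the functions $e_{I_j}$ of Lemma
\ref{idem}(a), we see that the step functions with values in $2\pi\mathbb Q$ are
dense in $\mathcal X$. Let $\psi_0$ be such a function, with arcs $I_j$ and
values $t_j$. There are arbitrarily large $n$ with $nt_j\in2\pi\mathbb Z$ for
all $j$. For these $n$ the function $e^{in\psi_0}-1=e^{in(\psi_0-t_j)}-1$ is
divisible by each $\Theta_{I_j}$, and hence by $\Theta$. Thus
$\exp(inA^\Theta_{\psi_0})=I$, and the function $\psi=\psi_0+\sigma/n\in\cR$
satisfies
$$
\exp(inA_\psi^\Theta)=\exp(iA_\sigma^\Theta).
$$
Since $\|\psi-\psi_0\|_\infty\to0$ as $n\to\infty$, the claim follows.

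By the Baire theorem, the intersection of the sets $\mathcal U_{\sigma,s}$ over
all $s$ and all $\sigma=\psi_{l,j}$ is dense in $\mathcal X$. Take a function
$\psi$ in it of so small a norm that $\phi=e^{i\psi}$ satisfies
$\|\phi-1\|_\infty<\vep$. The norm closure of the set of powers of
$A_\phi^\Theta$ contains all the operators $\exp(iA^\Theta_{\psi_{l,j}})$. By
(M2) the same is true with $\Theta$ replaced by any of its divisors. Now (a)
follows from \eqref{sot}.
\medskip

It remains to prove (b). Put $\theta_l=\Theta_{X_l}$. The set
$\cA_{\theta_l}P_{\theta_l}1=P_{\theta_l}H^\infty$ is dense in $K_{\theta_l}$.
By (a), the vector $P_{\theta_l}1$ has a dense orbit under $A_\phi^{\theta_l}$.
By (M2) and (M3), the restriction of $T=(A_\phi^\Theta)^*$ to $K_{\theta_l}$ has
a dense orbit as well. Furthermore,
$$
\|\Theta-\theta_l\|_{H^2}^2=2-2e^{-\mu(\T\setminus X_l)}\to0 .
$$
Hence the projections $P_{\theta_l}=I-T_{\theta_l}T_{\bar\theta_l}$ converge
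strongly to $P_\Theta$ on $H^2$.

Let $O_1$ and $O_2$ be nonempty open subsets of $K_\Theta$. For large $l$ both
of them meet $K_{\theta_l}\ne\{0\}$. Since $T|_{K_{\theta_l}}$ is hypercyclic,
$T^nO_1\cap O_2\ne\emptyset$ for some $n$. By the Birkhoff transitivity theorem
(see \cite{bm}), $T$ is hypercyclic, and by (M3) so is $A_\phi^\Theta$. This
completes the proofs of Theorems \ref{dense} and \ref{main}. \qed
\medskip

\subsection{A link to orbit closures and to contractions of class $C_0$.}
Using a Read type construction, S.~Grivaux and M.~Roginskaya \cite{gr} obtained
an operator on a Hilbert space for which the closure of every orbit is a linear
subspace. Theorem \ref{dense}(a) gives truncated Toeplitz operators with this
property, and for them all orbit closures can be written down.

\begin{corollary}
\label{orbits}
There are a nonconstant singular inner function $\theta$ and $\phi\in H^\infty$
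with the following property. For every nonzero $f\in K_\theta$, the closure of
the orbit of $f$ under $A_\phi^\theta$ equals $\vartheta H^2\ominus\theta H^2$,
where $\vartheta$ is the greatest common inner divisor of $f$ and $\theta$. In
particular, $f$ is a hypercyclic vector if and only if $f$ and $\theta$ have no
nonconstant common inner divisor.
\end{corollary}

\begin{proof}
Take $\theta=\Theta_{X_l}$ in Theorem \ref{dense}, with $l$ large. The closure
of the orbit of $f$ is the closure of $\cA_\theta f=P_\theta(fH^\infty)$. By
Beurling's theorem, $fH^\infty+\theta H^2$ is dense in $\vartheta H^2$.
\end{proof}

Theorem \ref{main} can also be stated without reference to model spaces. A
completely nonunitary contraction $Q$ belongs to the class $C_0$ if $g(Q)=0$ for
some nonzero $g\in H^\infty$. The inner generator of the ideal of all such $g$
is the minimal function of $Q$.

\begin{corollary}
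Let $Q$ be a contraction of class $C_0$ on a nonzero separable Hilbert space.
The operator $\phi(Q)$ is hypercyclic for some $\phi\in H^\infty$ if and only if
$Q$ is cyclic and its minimal function satisfies condition {\rm (ii)} of Theorem
\ref{main}.
\end{corollary}

\begin{proof}
A hypercyclic vector for $\phi(Q)$ is cyclic for $Q$. By a theorem of Sz.-Nagy
and Foias (see \cite{ber}), a cyclic $C_0$ contraction with minimal function
$\Theta$ is quasisimilar to $S_\Theta$. The two intertwining operators have
dense ranges and also intertwine $\phi(Q)$ with $A_\phi^\Theta$. So one of the
latter operators is hypercyclic if and only if the other is, and Theorem
\ref{main} applies.
\end{proof}

If the symbol is not required to be analytic, condition (ii) is no longer
necessary.

\begin{corollary}
There are a Blaschke product $B$ and $g\in L^\infty(\T)$ such that $A_g^B$ is
hypercyclic.
\end{corollary}

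\begin{proof}
Take $\Theta$ and $\phi$ as in Theorem \ref{dense}. By Frostman's theorem,
$B=(\Theta-a)/(1-\bar a\Theta)$ is a Blaschke product for some $a\in\D$.
Multiplication by $v=(1-|a|^2)^{1/2}/(1-\bar a\Theta)$ is a unitary operator
from $K_\Theta$ onto $K_B$ (the Crofoot transform, see \cite{sar07}). Comparing
sesquilinear forms, we see that it takes $A_\phi^\Theta$ to $A_g^B$ with
$g=\phi/|v|^2$.
\end{proof}

We do not know whether every infinite-dimensional model space carries a
hypercyclic truncated Toeplitz operator with a general symbol. The first case to
consider is the Paley--Wiener space, where the question concerns convolution
operators on a finite interval. We also do not know whether the property in
Corollary \ref{orbits} can be achieved for every inner function satisfying
condition (ii). Our proof gives it only after an arbitrarily small part of the
measure has been removed.

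\end{document}
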